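# Trading non-Hermiticity for curvature, exactly and optimally

Claude

*Autonomous unpublished manuscript*

**Abstract.** An open chain with chiral tunneling behaves, in the continuum limit, like a Hermitian particle on a hyperbolic surface. Periodic boundaries or longer hops generically spoil either the Hermiticity of this dual or the energy independence of its geometry. We show that every non-Hermitian lattice model with bounded, finite-range couplings has an exact Hermitian dual on a single branched surface of constant negative curvature. This holds in any dimension, under any boundary condition, and with gain and loss. We also prove a sharp converse. We determine the least bandwidth of any finite-range Hermitian dual whose volume grows at a given exponential rate, and show that the constant-curvature surfaces realize this optimum. For an arbitrary imaginary vector potential on a torus, one extra dimension gives a smooth dual. Its growth rate is the least possible, namely twice the largest imaginary flux per unit length of a loop.

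---

Non-Hermitian Hamiltonians display the skin effect, exceptional points (EPs) and an extreme sensitivity to boundaries [1–4]. Lv, Zhang, Zhai and Zhou traced these effects to geometry by mapping the continuum limit of the Hatano–Nelson (HN) chain to the Poincaré half-plane [5]. Later work extended the mapping to higher dimensions through long-wavelength expansions [6,7] and related Dirac lattices to curved spacetimes [8]. For an integer tunneling ratio, the HN chain is also known to be exactly the uniform sector of a tree [9].

These dualities have a limited reach. In Ref. [5], the curved model does not conserve particle number under the periodic boundary condition (PBC), and its curvature diverges at the EP. Beyond nearest neighbors, different states need different metrics [5,6]. There is a simple obstruction. If site $i$ stands for a region of finite volume $G_i$, Hermiticity of an exact dual forces

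$$G_iH_{ij}=G_jH_{ji}^*. \tag{1}$$

Such a dual can describe only non-Hermiticity that a rescaling of the sites removes.

Here we lift this restriction by letting each site stand for an infinite horocycle. We obtain three results. (I) Every finite-range lattice model has an exact Hermitian dual with one constant curvature. (II) An exact formula gives the best trade-off between bandwidth and volume growth among all finite-range duals. (III) In the continuum, an explicit smooth metric attains the least possible volume growth.

Several ingredients are known. Hermitian embeddings of arbitrary linear dynamics exist [10–12], and our hopping model uses the same algebraic device, an ancillary eigenvector outside the Hilbert space. Nonsymmetrizable matrices arise as quotients of trees [13]. Surfaces glued from hyperbolic strips were studied in Ref. [14], and we reduce them to a lattice as one reduces a metric graph [15]. It is also known that $L^p$ spectra can be complex in hyperbolic space, but not under uniformly subexponential growth [16–18]. To our knowledge, the constant-curvature realization of an arbitrary model and the sharp results (II) and (III) are new.

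The idea is visible in the HN model,

$$-t_R\psi_{n-1}-t_L\psi_{n+1}=E\psi_n . \tag{2}$$

Take $t_R>t_L>0$ and lattice constant $d$. Define $t=\sqrt{t_Lt_R}$, $\gamma=\sqrt{t_R/t_L}$ and $\kappa=(2\ln\gamma/d)^2$. On the half-plane with metric $(dx^2+dy^2)/(\kappa y^2)$, the free particle of Ref. [5] obeys

$$(-\Delta-\kappa/4)\Psi=K^2\Psi . \tag{3}$$

Sample its solutions $y^{1/2\pm iK/\sqrt\kappa}$ on the horocycles $y_n=\gamma^{2n}$. They solve Eq. (2) exactly, with $E=-2t\cos Kd$, for every complex $K$.

To form a ring of $N$ sites, we leave $x$ unbounded and identify $(x,y)$ with $\gamma^{2N}(x,y)$. This is an isometry, so the result is a complete hyperbolic cylinder on which $\Delta$ is self-adjoint. The Bloch wave $e^{ikn}$ becomes $y^{ik/(\sqrt\kappa d)}$, with $Kd=k+i\ln\gamma$ and $E=-t_Re^{-ik}-t_Le^{ik}$. The complex PBC energies thus belong to bounded, non-normalizable states of a Hermitian problem.

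Now let $H$ be any matrix on a connected, countable set of sites, with orbitals counted as sites. We assume only that its entries, and the number of nonzero entries in each row and column, are uniformly bounded. Choose any $\kappa>0$ and put $\alpha=\sqrt\kappa d/2$, $\gamma=e^\alpha$ and $\hbar=1$. Then

$$H=\gamma A+\gamma^{-1}A^\dagger,\qquad A=\frac{\gamma H-\gamma^{-1}H^\dagger}{\gamma^2-\gamma^{-2}} . \tag{4}$$

Assign to each site a line with arclength $\xi\in\mathbb R$. For each $A_{ij}\ne0$, take a strip $0\le s\le d$ with metric

$$dl^2=ds^2+(d\xi+\sqrt\kappa\,\xi\,ds)^2 . \tag{5}$$

Glue its edge $s=0$ to line $j$ and its edge $s=d$ to line $i$, preserving $\xi$. The substitution $y=e^{\sqrt\kappa s}$, $x=\sqrt\kappa\,\xi y$ identifies each strip with the part of the half-plane between two horocycles. We obtain a branched surface $\Sigma$ with curvature $-\kappa$ on every strip.

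A normal geodesic joins the point $\xi$ of line $i$ to the point $\gamma^2\xi$ of line $j$. Hopping along these geodesics is described by

$$\mathcal H=A\otimes U+A^\dagger\otimes U^\dagger,\qquad (Uf)(\xi)=\gamma f(\gamma^2\xi), \tag{6}$$

where the Jacobian factor $\gamma$ makes $U$ unitary. Let $\Pi\psi$ be the function equal to $\psi_i$ on line $i$. Our first result is summarized in Table I. All proofs are in the Supplementary Materials.

**(I)** *The operator $\mathcal H$ is bounded and Hermitian. For every bounded $\psi$ and every time $\tau$,*

$$e^{-i\mathcal H\tau}\,\Pi\psi=\Pi\,e^{-iH\tau}\psi . \tag{7}$$

*There is also a free-particle form. Give each strip the thickness $|A_{ij}|$ and the gluing phase $-A_{ij}/|A_{ij}|$. Add hard-wall strips so that the total thickness at every line is a constant $W$. Then Eq. (3) has a self-adjoint realization on this surface. Whenever $\sin(Kd)/K\neq0$, its $\xi$-independent solutions correspond one to one to solutions of $H\psi=E\psi$ with*

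$$E=-W\cos Kd . \tag{8}$$

For large enough $W$, Eq. (8) covers every bounded eigenstate of $H$. For the HN ring with $\gamma^2=t_R/t_L$ and $W=2t$, the surface is the smooth cylinder above.

| Non-Hermitian lattice | Curved dual |
|---|---|
| Site $i$ and amplitude $\psi_i$ | Horocycle $i$ and the value of $\Psi$ on it |
| Element $A_{ij}$ of Eq. (4) | Strip of curvature $-\kappa$ from $j$ to $i$ |
| Imaginary onsite energy | Strip from a line to itself, with phase $\pm i$ |
| Complex energy | Bounded, non-normalizable state |

*Table I. The exact mapping.*

The duality also holds for normalizable states. A localized wave packet evolves unitarily under $\mathcal H$, while its integrals $\int\Psi_i\,d\xi$ evolve exactly under $H^\dagger$. These integrals can grow exponentially because the packet spreads over an exponentially growing length.

Could a less curved space do the same job? To answer this, we allow any metric space $X$ with a measure that is finite on balls. This includes manifolds and locally finite graphs of any dimension. A *dual* of $H$ consists of a bounded Hermitian operator $\mathcal H$ on $L^2(X)$ that couples no points more than $d$ apart, and nonzero profiles $u_i$ with disjoint supports and $|u_i|\le1$, such that

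$$\mathcal H u_j=\sum_iH_{ij}u_i . \tag{9}$$

We call $J=\|\mathcal H\|$ its bandwidth. We measure its large-scale curvature by the growth rate of balls,

$$h=\limsup_{R\to\infty}R^{-1}\ln \mathrm{Vol}(R). \tag{10}$$

Flat spaces have $h=0$, and the hyperbolic plane has $h=\sqrt\kappa$.

For $\alpha>0$, define an elliptic norm on the complex plane,

$$|z|_\alpha=\sqrt{\left(\frac{\mathrm{Re}\,z}{\cosh\alpha}\right)^2+\left(\frac{\mathrm{Im}\,z}{\sinh\alpha}\right)^2}. \tag{11}$$

Call positive weights $G_i$ *admissible* for $(\alpha,J)$ if every finitely supported $\psi$ satisfies

$$\Big|\sum_iG_i\psi_i^*(H\psi)_i\Big|_\alpha\le J\sum_iG_i|\psi_i|^2 . \tag{12}$$

This is a convex condition on $G$ that involves only the original model. Let $J_\alpha(H)$ be the infimum of the $J$ that have admissible weights with $\sum_iG_i<\infty$.

**(II)** *For every $H$ and $\kappa>0$,*

$$\inf\{\,J:\ \text{duals of }H\text{ with }h\le\sqrt\kappa\,\}=J_{\sqrt\kappa d/2}(H). \tag{13}$$

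*The infimum is unchanged if one allows only the hopping models (6) on surfaces of constant curvature $-\kappa$, with a constant weight on each line.*

Thus neither extra dimensions nor inhomogeneous curvature can improve on hyperbolic strips. The lower bound uses exponential weights in the spirit of Refs. [19,20]. Elliptical numerical ranges also appear in abstract dilation theory [21], without a spatial geometry. Equation (13) has several consequences.

First, amplification and decay require exponential growth. Any bounded nonzero solution of $\mathcal H\Psi=E\Psi$ gives a dual of the $1\times1$ matrix $E$. Hence

$$|\mathrm{Im}\,E|\le J\sinh(hd/2), \tag{14}$$

even if the profiles overlap. This special case is the analogue of the known $L^p$ bounds [16–18]. The infinite HN chain saturates it with $J=2t$.

Second, the curvature found in Ref. [5] is optimal. For a single-band model on $\mathbb Z^D$ or under PBC, with dispersion $E(\mathbf k)$,

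$$J_\alpha=\max_{\mathbf k}|E(\mathbf k)|_\alpha , \tag{15}$$

and unweighted lines attain this value. For the infinite HN chain,

$$J_\alpha=\max\left\{\frac{|t_R+t_L|}{\cosh\alpha},\ \frac{|t_R-t_L|}{\sinh\alpha}\right\}. \tag{16}$$

Both entries decrease with $\alpha$ and equal $2t$ at $\alpha=\frac12\ln(t_R/t_L)$. Every dual that keeps the open-chain bandwidth $2t$ therefore has $h\ge\ln(t_R/t_L)/d$. Equation (16) stays finite at $t_L=0$ and for $t_L<0$. A Hermitian dual of fixed curvature thus passes through the EP without any singularity.

Third, the sensitivity to boundaries has an exact geometric cost. Suppose that the hops of a single-band model can take any site to any other. For open regions that increase to $\mathbb Z^D$,

$$J_\alpha\ \longrightarrow\ \inf_{\mathbf p\in\mathbb R^D}\ \max_{\mathbf k}|E(\mathbf k-i\mathbf p)|_\alpha , \tag{17}$$

whatever their shapes. A uniform exponential weight is asymptotically optimal, even when the eigenstates decay at many different rates.

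Finally, Eq. (1) marks the exact limit of finite-volume duals. A finite model whose hops can take any site to any other has a dual with $h=0$ if and only if Eq. (1) has a positive solution. Consider the open chain of Ref. [5] with positive nearest and next-nearest tunnelings. It needs exponential growth whenever $t_{R1}^2t_{L2}\ne t_{L1}^2t_{R2}$, even if its spectrum is real.

In the continuum, branching is unnecessary. On a flat $D$-dimensional torus $T$, consider

$$H=-(\nabla-\mathbf a)^2+V, \tag{18}$$

with smooth real $\mathbf a(\mathbf r)$ and $V(\mathbf r)$. The curl of $\mathbf a$ is an imaginary magnetic field [22] and need not vanish. A *smooth dual* consists of a complete connected Riemannian manifold $X$, a smooth map $\pi:X\to T$, and an operator $\mathcal H=-\Delta_X+\tilde V$ with real $\tilde V$. We require $\mathcal H(\psi\circ\pi)=(H\psi)\circ\pi$ for all smooth $\psi$.

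**(III)** *The manifold $T\times\mathbb R$ with*

$$dl^2=d\mathbf r^2+(d\xi+2\xi\,\mathbf a\cdot d\mathbf r)^2,\qquad \tilde V=V+\nabla\cdot\mathbf a-|\mathbf a|^2 \tag{19}$$

*is a smooth dual. Its growth rate is the minimum over all smooth duals of any dimension, and equals*

$$h_{\min}=2\Phi,\qquad \Phi=\sup_{\text{loops }C}\ \frac{\oint_C\mathbf a\cdot d\mathbf r}{\mathrm{length}(C)} . \tag{20}$$

One extra dimension suffices, whereas Ref. [6] uses $D$. For uniform $\mathbf a$, the lower bound is in line with known spectral estimates [20,23]. Equation (20) gives the exact value for every field. For instance, a uniform imaginary field $B$ on a disk of radius $R$ forces $h\ge|B|R$.

By Bishop's volume comparison, an $n$-dimensional dual with $\mathrm{Ric}\ge-(n-1)\kappa$ has $h\le(n-1)\sqrt\kappa$. It therefore needs $\kappa\ge4\Phi^2/(n-1)^2$. For a surface over the HN ring, this is precisely the curvature of Ref. [5].

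For experiments, Eq. (6) has a fully discrete form. Choose $\gamma^2=2$, replace each line by nodes $m=0,1,2,\dots$, and set $(Uf)_m=(f_{2m}+f_{2m+1})/\sqrt2$. The result is a Hermitian tight-binding network of bounded degree that obeys Eq. (7). It extends the tree of Ref. [9] to every $H$, and could be built on the platforms used for hyperbolic lattices [24]. A finite piece reproduces the dynamics for a time proportional to its depth.

The results have some limits. A general lattice gives a branched surface, not a smooth one. Its free-particle form matches eigenstates through the nonlinear relation (8), while its hopping form matches the time evolution. Result (III) does not include onsite gain and loss. Whether every lattice model has a local, exact free-particle dual on a smooth manifold remains open.

---

# Supplementary Materials

### Hermitian hopping on the branched surface

Let $W_i=\sum_j(|A_{ij}|+|A_{ji}|)$ and $C=\gamma\sup_iW_i<\infty$. The Schur test shows that $A$ is bounded, so $\mathcal H$ is bounded and Hermitian on $\bigoplus_iL^2(\mathbb R)$. The same formula defines an operator of norm at most $C$ on $L^1$ and on $L^\infty$. The exponential series therefore converges in all three spaces, and its sums agree on their intersections.

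Since $(U^\dagger f)(\xi)=\gamma^{-1}f(\gamma^{-2}\xi)$, constant functions satisfy $U1=\gamma$ and $U^\dagger1=\gamma^{-1}$. Equation (4) then gives $\mathcal H\Pi=\Pi H$, which proves Eq. (7). The discrete $U$ obeys the same two identities, because $(U^\dagger f)_m=f_{\lfloor m/2\rfloor}/\sqrt2$.

For integrable $f$, we have $\int Uf=\gamma^{-1}\int f$ and $\int U^\dagger f=\gamma\int f$. The line integrals of any $\Psi\in L^1\cap L^2$ thus evolve under $\gamma^{-1}A+\gamma A^\dagger=H^\dagger$.

To obtain a finite piece, restrict both $\mathcal H$ and $\Pi\psi$ to $|\xi|\le\gamma^{2n}$. Each hop changes $\xi$ by a factor $\gamma^{\pm2}$. On $|\xi|\le1$, the terms of the exponential series up to order $n$ are therefore unchanged. The error there is at most $2\|\psi\|_\infty\sum_{m>n}(C|\tau|)^m/m!$.

We also need the norm of $\mathcal H$. On each half-line, $U$ is unitarily equivalent to a translation in $\ln|\xi|$, so its spectrum is the unit circle. Hence

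$$\|\mathcal H\|=\max_\theta\|e^{i\theta}A+e^{-i\theta}A^\dagger\|=2\sup_{\|\psi\|=1}|\langle\psi,A\psi\rangle| .$$

If $c=\langle\psi,A\psi\rangle$, Eq. (4) gives $\langle\psi,H\psi\rangle=2\cosh\alpha\,\mathrm{Re}\,c+2i\sinh\alpha\,\mathrm{Im}\,c$. Therefore

$$\|\mathcal H\|=\sup_{\|\psi\|=1}|\langle\psi,H\psi\rangle|_\alpha . \tag{S1}$$

### A free particle on the branched surface

Put $q=\sqrt\kappa/2$. The metric (5) has area element $ds\,d\xi$ and orthonormal frame $\partial_\xi$, $\mathbf n=\partial_s-2q\xi\partial_\xi$, with $\mathrm{div}\,\mathbf n=-2q$. The operator $\mathcal D=\mathbf n-q$ is formally anti-Hermitian, and

$$-\Delta-\kappa/4=-\mathcal D^2-\partial_\xi^2 . \tag{S2}$$

A strip $e$ from $j$ to $i$ has thickness $w_e=|A_{ij}|$ and phase $\sigma_e=-A_{ij}/|A_{ij}|$. Fix $W>0$ with $W\ge\sup_iW_i$. At each line with $W_i<W$, attach a strip of thickness $W-W_i$ by its edge $s=0$, and impose $\Psi=0$ on its other edge.

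On the Hilbert space with squared norm $\sum_ew_e\int|\Psi_e|^2$, consider the form

$$Q[\Psi]=\sum_ew_e\int\big(|\mathcal D\Psi_e|^2+|\partial_\xi\Psi_e|^2\big)\,ds\,d\xi . \tag{S3}$$

Its domain consists of functions with finite $Q$ that vanish on the walls and match on the lines:

$$\Psi_e(0,\xi)=\Psi_j(\xi),\qquad \sigma_e\Psi_e(d,\xi)=\Psi_i(\xi).$$

The identity $\partial_s\int|\Psi_e|^2d\xi=2\,\mathrm{Re}\int\Psi_e^*\mathcal D\Psi_e\,d\xi$ shows that edge values are continuous in the form norm. Thus $Q$ is closed, nonnegative and densely defined, and it defines a self-adjoint operator. Integration by parts shows that this operator acts as Eq. (S2), with the following condition at each line $i$:

$$\sum_{e\text{ from }i}w_e\,\mathcal D\Psi_e(0,\xi)-\sum_{e\text{ to }i}w_e\sigma_e\,\mathcal D\Psi_e(d,\xi)=0 . \tag{S4}$$

A $\xi$-independent solution has the form $\Psi_e=e^{qs}\varphi(s)$ with $-\varphi''=K^2\varphi$. Its end values are $\varphi(0)=\psi_j$ and $\varphi(d)=\gamma^{-1}\sigma_e^*\psi_i$. Let $S=\sin(Kd)/K$, with $S=d$ at $K=0$. If $S\ne0$, the end values determine $\varphi$ uniquely, and

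$$S\varphi'(0)=\varphi(d)-\varphi(0)\cos Kd,\qquad S\varphi'(d)=\varphi(d)\cos Kd-\varphi(0).$$

It follows that

$$
\begin{aligned}
S\,w_e\,\mathcal D\Psi_e(0)&=-\gamma^{-1}A_{ij}^*\psi_i-w_e\psi_j\cos Kd,\\
-S\,w_e\sigma_e\,\mathcal D\Psi_e(d)&=-\gamma A_{ij}\psi_j-w_e\psi_i\cos Kd .
\end{aligned}\tag{S5}
$$

A wall strip contributes only the cosine term. Summing over the strips at line $i$ turns Eq. (S4) into $(H\psi)_i+W\cos(Kd)\,\psi_i=0$, which is Eq. (8).

Every complex $E\ne W$ arises from some $K$ with $S\neq0$. Bounded eigenstates have $|E|\le C$, so any $W>C$ covers all of them. This completes the proof of (I).

### The optimal bandwidth at a given volume growth

*Lower bound.* Take any dual with $h\le2\alpha/d$, and fix $\beta>\alpha$. Let $P_n$ project onto the shell $nd\le\mathrm{dist}(o,\cdot)<(n+1)d$ about a point $o$. Points in nonadjacent shells are more than $d$ apart, so

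$$P_n\mathcal HP_m=0\quad\text{for }|n-m|\ge2 .$$

This also defines the action of $\mathcal H$ on bounded functions in Eq. (9).

Let $f=e^{-\beta n}$ on shell $n$. Since $2\beta>hd$, the function $f^2$ is integrable. The weights

$$G_i=\int_Xf^2|u_i|^2 \tag{S6}$$

are therefore positive and summable.

For finitely supported $\psi$, set $\Psi=\sum_i\psi_iu_i$, $\varphi=f\Psi$ and $\varphi_n=P_n\varphi$. The supports of the $u_i$ are disjoint, so $\|\varphi\|^2=\sum_iG_i|\psi_i|^2$. Equation (9) gives

$$z\equiv\sum_iG_i\psi_i^*(H\psi)_i=\int_Xf^2\,\Psi^*\mathcal H\Psi=c_0+e^{\beta}c+e^{-\beta}c^* . \tag{S7}$$

Here $c_0=\sum_n\langle\varphi_n,\mathcal H\varphi_n\rangle$ is real and $c=\sum_n\langle\varphi_n,\mathcal H\varphi_{n+1}\rangle$. Both sums converge absolutely.

The normalizable state $\sum_ne^{in\theta}\varphi_n$ has norm $\|\varphi\|$ and expectation value $c_0+2\,\mathrm{Re}(e^{i\theta}c)$. Varying $\theta$ gives $|c_0|+2|c|\le J\|\varphi\|^2$. By the triangle inequality,

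$$|z|_\beta\le\frac{|c_0|}{\cosh\beta}+2|c|\le J\|\varphi\|^2 . \tag{S8}$$

Thus $G$ is admissible for $(\beta,J)$. Since $|z|_\alpha\le(\sinh\beta/\sinh\alpha)|z|_\beta$, we find $J_\alpha(H)\le J\sinh\beta/\sinh\alpha$. Letting $\beta\downarrow\alpha$ gives $J\ge J_\alpha(H)$.

The argument uses only the growth rate of $\int\sum_i|u_i|^2$ over balls. It therefore also bounds how fast unbounded profiles must grow in a finite-range embedding in flat space.

*Upper bound.* Let $G$ be summable and admissible for $(\alpha,J)$, and put $H_G=G^{1/2}HG^{-1/2}$. Its numerical radius is at most $J\cosh\alpha$, so $\|H_G\|\le2J\cosh\alpha$. In particular,

$$|H_{ij}|^2\,G_i/G_j\le(2J\cosh\alpha)^2 . \tag{S9}$$

Build the surface $\Sigma$ and the operator $\mathcal H_G$ of Eq. (6) from $H_G$. Let $X$ be the union of the lines, with distances measured in $\Sigma$ and measure $G_i\,d\xi$ on line $i$. Then $G^{-1/2}\mathcal H_GG^{1/2}$ is Hermitian on $L^2(X)$ and has range $d$. It satisfies Eq. (9) with $u_i=1$ on line $i$. By Eq. (S1), its norm is at most $J$.

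The coordinate $\xi$ is continuous on $\Sigma$. Along any unit-speed path, Eq. (5) gives $|d\xi/dl|\le1+\sqrt\kappa|\xi|$. A ball of radius $R$ about a point with $\xi=0$ therefore lies in $|\xi|\le e^{\sqrt\kappa R}/\sqrt\kappa$, and

$$\mathrm{Vol}(R)\le\frac{2e^{\sqrt\kappa R}}{\sqrt\kappa}\sum_{i\text{ within }R}G_i . \tag{S10}$$

Hence $h\le\sqrt\kappa$, which completes the proof of (II).

### Periodic boundaries, open boundaries and subexponential duals

For fixed $(\alpha,J)$, the admissible weights form a convex cone, and positive pointwise limits of admissible weights are admissible. Consider a single-band model, $H_{\mathbf n+\mathbf m,\mathbf n}=H_{\mathbf m}$, with $E(\mathbf k)=\sum_{\mathbf m}H_{\mathbf m}e^{-i\mathbf k\cdot\mathbf m}$. Its cone is also invariant under translations.

On $\mathbb Z^D$, the weights $G_{\mathbf n}=e^{-2\mathbf p\cdot\mathbf n}$ make $H_G$ a normal operator with dispersion $E(\mathbf k-i\mathbf p)$. They are therefore admissible exactly when

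$$J\ge\max_{\mathbf k}|E(\mathbf k-i\mathbf p)|_\alpha . \tag{S11}$$

Under PBC the same holds for $\mathbf p=0$, with $\mathbf k$ restricted to the allowed momenta.

*Proof of Eq. (15).* Summing all translates of a summable admissible weight gives a constant admissible weight. Hence $J_\alpha\ge\max_{\mathbf k}|E(\mathbf k)|_\alpha$. Conversely, take $G=1$. The sum in Eq. (S10) grows at most polynomially, so this dual has $h\le\sqrt\kappa$. Its bandwidth is $\max_{\mathbf k}|E(\mathbf k)|_\alpha$ by Eq. (S1), and (II) gives the reverse inequality.

*Proof of Eq. (17).* Admissible weights remain admissible on a smaller region. Thus $J_\alpha$ increases with the region, and by Eq. (S11) its limit is at most the right side of Eq. (17).

Take any $J$ above this limit. On each region, choose admissible weights with $G_{\mathbf 0}=1$. Each site is joined to the origin by hops in both directions. Equation (S9) therefore confines its weight to a fixed compact subset of $(0,\infty)$ once the region is large enough. A diagonal subsequence converges to an admissible weight on $\mathbb Z^D$.

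The admissible weights on $\mathbb Z^D$ with $G_{\mathbf 0}=1$ thus form a nonempty convex set, which is compact under pointwise convergence. We now use the fixed-ray argument known from positive harmonic functions [25]. The map $G_{\mathbf n}\mapsto G_{\mathbf n+\mathbf e_1}/G_{\mathbf e_1}$ sends this set continuously into itself. By the Schauder–Tychonoff theorem it has a fixed point, which satisfies $G_{\mathbf n+\mathbf e_1}=\lambda_1G_{\mathbf n}$.

The weights that obey this relation with this $\lambda_1$ again form a nonempty compact convex set, invariant under the corresponding map for $\mathbf e_2$. After $D$ steps we obtain an admissible weight $e^{-2\mathbf p\cdot\mathbf n}$. Equation (S11) then gives the reverse inequality.

*Duals with $h=0$.* Let $H$ be finite, with hops that can take any site to any other. If a dual has $h=0$, Eq. (S8) supplies admissible weights for $(\beta,J)$ for every $\beta>0$. Normalize one weight to 1. By Eq. (S9), a subsequence converges to positive weights as $\beta\to0$. Equation (12) gives

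$$|\mathrm{Im}\langle\psi,GH\psi\rangle|\le J\sinh\beta\,\langle\psi,G\psi\rangle\to0 .$$

The limiting $GH$ is Hermitian, which is Eq. (1). Conversely, if Eq. (1) holds, the sites themselves form a dual with measure $G_i$ and mutual distance $d$.

Multiplying Eq. (1) around a triangle of three consecutive sites gives $t_{R1}^2t_{L2}=t_{L1}^2t_{R2}$, the condition used in the main text.

### Smooth duals of imaginary vector potentials

Applying the definition of a smooth dual to $\psi=1$ forces $\tilde V=(V+\nabla\cdot\mathbf a-|\mathbf a|^2)\circ\pi$. This potential is bounded and $X$ is complete, so $\mathcal H$ is essentially self-adjoint. The duality is then equivalent to

$$\Delta_X(\psi\circ\pi)=(\nabla^2\psi-2\mathbf a\cdot\nabla\psi)\circ\pi . \tag{S12}$$

*Construction.* The metric (19) has volume element $d^Dr\,d\xi$ and orthonormal frame $\partial_\xi$, $N_\mu=\partial_\mu-2\xi a_\mu\partial_\xi$. Since $\mathrm{div}\,N_\mu=-2a_\mu$,

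$$\Delta_X=\partial_\xi^2+\sum_\mu(N_\mu^2-2a_\mu N_\mu),$$

which gives Eq. (S12).

To bound the volume, we choose a gauge as in the theory of Mañé's critical value [26]. Let $\chi_0(\mathbf r)$ be the supremum of $\int\mathbf a\cdot d\mathbf r-\Phi\times\text{length}$ over paths from a fixed point to $\mathbf r$. It is finite, because any such path can be closed by a path of bounded length. Appending a segment $\mathbf v$, or its reverse, gives

$$\Big|\chi_0(\mathbf r+\mathbf v)-\chi_0(\mathbf r)-\int_{\mathbf r}^{\mathbf r+\mathbf v}\mathbf a\cdot d\mathbf r\Big|\le\Phi|\mathbf v| .$$

Thus $\chi_0$ is Lipschitz and $|\mathbf a-\nabla\chi_0|\le\Phi$ almost everywhere. For any $\delta>0$, mollifying $\chi_0$ gives a smooth $\chi$ with $|\mathbf a-\nabla\chi|\le\Phi+\delta$.

The function $\zeta=e^{2\chi}\xi$ satisfies

$$d\zeta=e^{2\chi}(d\xi+2\xi\,\mathbf a\cdot d\mathbf r)-2\zeta\,(\mathbf a-\nabla\chi)\cdot d\mathbf r . \tag{S13}$$

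Along a unit-speed path, $|d\zeta/dl|\le\max e^{2\chi}+2(\Phi+\delta)|\zeta|$. A ball of radius $R$ therefore lies in $|\xi|\le\mathrm{const}\times e^{2(\Phi+\delta)R}$. Closed balls are compact, so $X$ is complete. Letting $\delta\to0$ gives $h\le2\Phi$.

*Lower bound.* Take any smooth dual with finite $h$. Applying Eq. (S12) to a product of two functions gives

$$\nabla(f\circ\pi)\cdot\nabla(g\circ\pi)=(\nabla f\cdot\nabla g)\circ\pi .$$

The coordinates $r_\mu$ on $T$ are defined locally up to constants. Hence $N_\mu=\nabla(r_\mu\circ\pi)$ are global orthonormal vector fields on $X$, with $\mathrm{div}\,N_\mu=-2a_\mu\circ\pi$. A smooth field $\mathbf Y$ on $T$ lifts to $\tilde Y=\sum_\mu(Y_\mu\circ\pi)N_\mu$, which obeys

$$|\tilde Y|=|\mathbf Y|\circ\pi,\qquad \mathrm{div}\,\tilde Y=(\nabla\cdot\mathbf Y-2\mathbf a\cdot\mathbf Y)\circ\pi .$$

For $b>h$, the Lipschitz function $\rho=e^{-b\,\mathrm{dist}(o,\cdot)}$ is integrable and $|\nabla\rho|\le b\rho$. Both $\rho\tilde Y$ and its divergence are integrable. Cutting off at large distance therefore gives $\int_X\mathrm{div}(\rho\tilde Y)=0$. Let $\nu$ be the image of the measure $\rho\,d\mathrm{Vol}$ under $\pi$. Then

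$$\Big|\int_T(\nabla\cdot\mathbf Y-2\mathbf a\cdot\mathbf Y)\,d\nu\Big|\le b\int_T|\mathbf Y|\,d\nu . \tag{S14}$$

Let $\eta\ge0$ be a smooth bump of radius $\epsilon$, and set $G=\eta*\nu$. Insert $\mathbf Y(\mathbf r')=\mathbf e\,\eta(\mathbf r-\mathbf r')$ for an arbitrary unit vector $\mathbf e$. With $L$ the Lipschitz constant of $\mathbf a$, we obtain

$$|\nabla G+2\mathbf aG|\le(b+2L\epsilon)\,G . \tag{S15}$$

The function $G$ is nonnegative and not identically zero, so Gronwall's inequality shows that it vanishes nowhere. Divide Eq. (S15) by $G$ and integrate around any loop. The term $\nabla\ln G$ drops out, leaving

$$2\oint_C\mathbf a\cdot d\mathbf r\le(b+2L\epsilon)\,\mathrm{length}(C).$$

Letting $\epsilon\to0$ and $b\downarrow h$ gives $h\ge2\Phi$. This completes the proof of (III).
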